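\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fam}{\mathbf{Fam}}
\newcommand{\Cop}{\mathbf{Cop}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dn}{\mathbin{\downarrow}}

\begin{document}

\title{Distributive Laws over All Cocompletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KZ doctrines, pseudo-distributive laws, Day convolution, clubs, operads}

\begin{abstract}
We determine the pseudomonads on $\Cat$ to whose algebras every free cocompletion lifts. Among pseudomonads with a rank, they are exactly Kelly's clubs over the opposite of the category of finite sets. Nothing is assumed about the form of the operations. It is a conclusion that they are finitary, that their inputs are objects rather than diagrams, and that they lift by Day's convolution formula. In fact all of this follows as soon as the cocompletions under coproducts and under copowers lift.

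We deduce that the pseudomonads with a rank which admit liftings of all free cocompletions and all free completions are exactly the symmetric operads in $\Cat$, taken up to coherent isomorphism. An example shows that the rank is needed for the classification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A monoidal structure on a category extends to its presheaves by Day convolution \cite{day}, and the result is the free monoidal cocompletion \cite{imkelly}. The same formula serves for the free cocompletion under any class of colimits. It also serves for braided and symmetric monoidal structures, and for finite products. In each case a KZ doctrine $\Phi$ is being lifted to the pseudoalgebras of a pseudomonad $T$; equivalently, there is a pseudo-distributive law $T\Phi\to\Phi T$. Walker \cite{walker} proved that such a law is essentially unique, and expressed its existence through the admissible maps of Bunge and Funk \cite{bungefunk}. Distributing over $\Phi$ is therefore a property of $T$.

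Which pseudomonads have this property? A pseudomonad on $\Cat$ may have operations of infinite arity, operations whose input is a diagram, and equations or 2-cells which repeat and discard variables. Some of these features are compatible with some cocompletions. Finite limits, for instance, lift to presheaves \cite{fghw}. Our goal is to find all the structures which, like monoidal structures, pass to \emph{every} free cocompletion.

The answer is a notion that Kelly introduced for the study of coherence \cite{kellyclubs,kellydata}. We prove in Theorem \ref{main} that
\begin{quote}
\emph{a pseudomonad on $\Cat$ with a rank distributes over every free cocompletion if and only if it is a club.}
\end{quote}
A club, in the sense of Definition \ref{defclub}, is given by a category of operations, each with a finite set of inputs. Substitution adds these sets, and a morphism of operations may permute, copy or discard inputs, but may not merge or create them. The theorem thus provides a converse to the results of Day and of Im and Kelly, and an intrinsic characterization of clubs. Together with its dual, it also characterizes operads.

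The closest earlier results go in the direction of sufficiency. Extensions to profunctors of the familiar doctrines are treated in \cite{curien,fghw}, convolution for more general operations in \cite{robinsonwrigley}, and the associated algebraic Kan extensions in \cite{koudenburg,weberkan}. The easy half of our theorem follows the method of \cite[Section 2.3]{weberkan}, and we claim no novelty for its idea. The new content is the converse. Its one-dimensional ancestor is Gautam's theorem \cite{gautam} on the equations which pass from algebras to their powersets; see \cite{manesmulry,parlant,goncharov} for later developments concerning monads on sets. The use of generic objects to recover a functor comes from the theory of familial functors \cite{diers,carbonijohnstone,weberfam}.

In Section \ref{background} we recall free cocompletions, exact squares and clubs.

In Section \ref{classification} we restate Walker's criterion in terms of exact squares and prove the main theorem. The proof of the converse uses only two kinds of cocompletion. Coproducts give every operation a finite arity. Copowers force $T$ to send objectwise isomorphic functors to objectwise isomorphic functors, even when the given isomorphisms are not natural. This is a strong constraint, and it excludes both operations on diagrams and the merging of inputs.

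In Section \ref{consequences} we deduce the characterization of operads, show that the rank hypothesis cannot be removed, and say what remains open.

\section{Background\label{background}}

Throughout, $\Cat$ is the 2-category of small categories. Sets are regarded as discrete categories, $!$ denotes any functor to $1$, and regular cardinals are infinite. We suppress the constraint isomorphisms of pseudofunctors. A pseudofunctor $\Cat\to\Cat$ \emph{has a rank} if it preserves $\kappa$-filtered bicolimits for some regular cardinal $\kappa$.

\subsection{Free Cocompletions and Admissible Maps}

A \emph{weight} is a presheaf on a small category. Given a set $\Phi$ of weights, let $\Phi A$ be the closure of the representables in $[A^{\op},\Set]$ under $\Phi$-weighted colimits. This essentially small category is the free $\Phi$-cocompletion of $A$. We obtain a KZ doctrine $\Phi$ on $\Cat$, whose unit $y_A$ is the Yoneda embedding, and for which $\Phi p$ is given by the left Kan extension $p_!$. Each $\Phi C$ is closed in $[C^{\op},\Set]$ under colimits weighted by objects of any $\Phi A$. See \cite{albertkelly,kellyschmitt} for these facts.

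The \emph{nerves} of a functor $f\colon A\to C$ are the presheaves $C(f-,c)$ for $c\in C$. One says that $f$ is \emph{$\Phi$-admissible} when $\Phi f$ has a right adjoint. By the Yoneda lemma such an adjoint must be restriction along $f$, and restriction preserves colimits. Hence $f$ is $\Phi$-admissible exactly when all its nerves lie in $\Phi A$. They then form a functor $R_f\colon C\to\Phi A$.

\begin{example}
Let $\mu$ be a regular cardinal. The free cocompletion $\Fam_\mu A$ under $\mu$-small coproducts consists of the coproducts of fewer than $\mu$ representables. The free cocompletion $\Cop_\mu A$ under $\mu$-small copowers consists of the presheaves $X\cdot y(a)$, where $X$ is a set of cardinality less than $\mu$.
\end{example}

A functor is a \emph{left multiadjoint} \cite{diers} if it is $\Fam_\mu$-admissible for some $\mu$. Any functor out of a set is a left multiadjoint, as is the inclusion of a coproduct summand.

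We call an object $(a,\varepsilon\colon fa\to c)$ of $f\dn c$ \emph{generic} if it is terminal in its connected component. A morphism between generic objects is invertible. The functor $f$ is a left multiadjoint exactly when every component of every $f\dn c$ has a generic object. In that case $C(f-,c)\cong\sum y(a)$, the sum being over the isomorphism classes of generic objects $(a,\varepsilon)$.

\subsection{Exact Squares}

By a \emph{square} $S=(p,q;f,g)$ we mean a diagram
\[
\xymatrix{D\ar[r]^{q}\ar[d]_{p}\ar@{}[dr]|{\overset{\alpha}{\Longrightarrow}} & B\ar[d]^{g}\\ A\ar[r]_{f} & C}
\]
with $\alpha\colon fp\Rightarrow gq$. For each $b\in B$ it induces a functor
\[
S_b\colon q\dn b\longrightarrow f\dn gb,\qquad (d,x)\mapsto(pd,\;gx\circ\alpha_d).
\]

\begin{defn}[\cite{guitart}]
The square $S$ is \emph{exact} if every $S_b$ is final. Equivalently, each canonical map $p_!B(q-,b)\to C(f-,gb)$ is invertible.
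\end{defn}

Comma squares are exact; in particular, so are pullback squares of sets. The square $(1,1;f,f)$ is exact exactly when $f$ is fully faithful. A final functor induces a bijection on components and preserves their terminal objects. An exact square therefore has the following two properties.
\begin{enumerate}
\item[(E1)] Every morphism $fa\to gb$ is of the form $gx'\circ\alpha_d\circ fx$ for some $x\colon a\to pd$ and $x'\colon qd\to b$.
\item[(E2)] If $q$ is a left multiadjoint, then $S_b$ induces a bijection from the isomorphism classes of generic objects of $q\dn b$ to those of $f\dn gb$.
\end{enumerate}

Squares $S=(p,q;f,g)$ and $S'=(p',f;f',g')$ paste to give $S'\cdot S=(p'p,q;f',g'g)$, and $(S'\cdot S)_b=S'_{gb}S_b$. So exact squares are closed under pasting. If $S'$ is exact and $p'$ is an identity, then each $S'_c$ is an isomorphism. This gives a cancellation rule.
\begin{enumerate}
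\item[(E3)] If $S'$ is exact, $p'$ is an identity, and $S'\cdot S$ is exact, then $S$ is exact.
\end{enumerate}

Finally, the \emph{naturality square} of a pseudonatural transformation $\beta\colon U\to V$ at a functor $h\colon A\to B$ will always be oriented as $\beta_h=(\beta_A,Uh;Vh,\beta_B)$.

\subsection{Clubs}

\begin{defn}
An \emph{arity functor} on a small category $K$ is a functor $|{-}|\colon K^{\op}\to\mathbf{FinSet}$. It determines a 2-functor $K[-]\colon\Cat\to\Cat$ as follows. An object of $K[A]$ is a pair $(k,a)$ with $k\in K$ and $a\colon|k|\to A$. A morphism $(\gamma,x)\colon(k,a)\to(l,b)$ consists of $\gamma\colon k\to l$ and a natural transformation $x\colon a|\gamma|\Rightarrow b$, that is, a family $x_j\colon a_{|\gamma|j}\to b_j$ indexed by $j\in|l|$.
\end{defn}

The identity 2-functor arises from a single object of arity one. The composite $K[L[-]]$ arises from the category $K[L]$, where $(k,(l_i))$ has arity $\sum_{i\in|k|}|l_i|$.

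Let $\beta\colon K[-]\to L[-]$ be pseudonatural, and write $(\beta k,\beta^k)$ for the image of $(k,1)\in K[\,|k|\,]$. Thus $\beta^k$ is a function $|\beta k|\to|k|$. Pseudonaturality gives isomorphisms
\begin{equation}\label{yoneda}
\beta_A(k,a)\cong(\beta k,\;a\beta^k),
\end{equation}
natural in $a\in A^{|k|}$ and compatible with functors $A\to B$. We call $\beta$ \emph{cartesian} if every $\beta^k$ is a bijection.

\begin{defn}\label{defclub}
A pseudomonad $(T,u,m)$ on $\Cat$ is a \emph{club} if there is a pseudonatural equivalence $T\simeq K[-]$, for some arity functor, under which $u$ and $m$ are cartesian.
\end{defn}

So a club has a unit operation of arity one, and a substitution $K[K]\to K$ which adds arities. These are Kelly's clubs over $\mathbf{FinSet}^{\op}$, with the axioms holding up to coherent isomorphism. The doctrines of monoidal, braided and symmetric monoidal categories are clubs. So is the doctrine of finite products, for which $K$ is a skeleton of $\mathbf{FinSet}^{\op}$.

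\section{Pseudo-Distributive Laws over All Cocompletions\label{classification}}

\subsection{Distributive Laws in Terms of Exact Squares}

We say that a pseudomonad $T$ on $\Cat$ \emph{distributes over} $\Phi$ if there is a pseudo-distributive law $T\Phi\to\Phi T$. By \cite[Theorem 35]{walker}, this is the same as asking that $\Phi$ lift to pseudo $T$-algebras. A square $(p,q;f,g)$ will be called \emph{$\Phi$-admissible} if $f$ and $q$ are. The following is a translation of Walker's theorem.

\begin{prop}\label{criterion}
A pseudomonad $(T,u,m)$ on $\Cat$ distributes over $\Phi$ if and only if:
\begin{enumerate}
\item $T$ preserves $\Phi$-admissible functors;
\item $T$ sends exact $\Phi$-admissible squares to exact squares;
\item the naturality squares of $u$ and $m$ at $\Phi$-admissible functors are exact.
\end{enumerate}
\end{prop}

\begin{proof}
For admissible $f\colon A\to C$ and arbitrary $p\colon D\to A$ we have exact admissible squares
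\[
N_f=(1,f;y_A,R_f),\qquad Y_p=(p,y_D;y_A,\Phi p).
\]
Let $S=(p,q;f,g)$ be admissible. By the pointwise formula, $\Phi p\circ R_q$ is the left extension of $y_Ap$ along $q$. Hence $S$ is exact if and only if $N_f\cdot S$ exhibits $R_fg$ as this left extension, and in that case $N_f\cdot S\cong Y_p\cdot N_q$.

By \cite[Definition 33, Theorem 35]{walker}, $T$ distributes over $\Phi$ exactly when (1) holds and the left extensions $\lambda_A=R_{Ty_A}$ satisfy three conditions. We state them, together with their translations by the previous paragraph.
\begin{enumerate}
\item[(i)] The 2-cell exhibiting $\lambda_A$ is invertible. That is, $Ty_A$ is fully faithful.
\item[(ii)] Each $\lambda_A$ is $T_\Phi$-cocontinuous. By \cite[Lemma 39]{walker} this means that the comparisons $\Phi Tp\circ\lambda_D\to\lambda_A\circ T\Phi p$ are invertible. That is, each $TY_p$ is exact.
\item[(iii)] The composites $\lambda_Au_{\Phi A}$ and $\lambda_Am_{\Phi A}$ are canonically left extensions along $y_A$ and $T^2y_A$. That is, the squares $u_{y_A}$ and $m_{y_A}$ are exact.
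\end{enumerate}
These are all instances of (2) and (3).

Conversely, assume (1) and (i)--(iii). By \cite[Proposition 37]{walker}, $\lambda_A\circ TR_f$ is the left extension of $y_{TA}$ along $Tf$ for each admissible $f$. This says that $TN_f$ is exact. If $S$ is exact and admissible, then $TN_f\cdot TS\cong TY_p\cdot TN_q$ is exact, and so $TS$ is exact by (E3). This proves (2). For admissible $h\colon A\to B$, pseudonaturality gives
\[
TN_h\cdot u_h\cong u_{y_A}\cdot N_h,\qquad TN_h\cdot m_h\cong m_{y_A}\cdot T^2N_h.
\]
The right-hand sides are exact by (iii), (1) and (2). Now (3) follows from (E3).
\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{main}
Let $T$ be a pseudomonad on $\Cat$ with a rank. The following are equivalent:
\begin{enumerate}
\item[(a)] $T$ distributes over $\Phi$ for every set $\Phi$ of weights;
\item[(b)] $T$ distributes over $\Fam_\mu$ and over $\Cop_\mu$ for every regular cardinal $\mu$;
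\item[(c)] $T$ is a club.
\end{enumerate}
\end{thm}

We first assemble the proof from two results, which the remaining subsections establish.

\begin{proof}
$(a)\Rightarrow(b)$: This is trivial.

$(c)\Rightarrow(a)$: Proposition \ref{clubexact} verifies the conditions of Proposition \ref{criterion}.

$(b)\Rightarrow(c)$: Theorem \ref{recover} gives a pseudonatural equivalence $T\simeq K[-]$. By Proposition \ref{criterion} for $\Fam_\omega$, the naturality squares of $u$ and $m$ at the function $2\to1$ are exact. So $u$ and $m$ are cartesian, by part (3) of Proposition \ref{clubexact}.
\end{proof}

\subsection{From Clubs to Distributive Laws}

\begin{prop}\label{clubexact}
Let $K$ and $L$ be equipped with arity functors.
\begin{enumerate}
\item $K[-]$ preserves $\Phi$-admissible functors, for every $\Phi$.
\item $K[-]$ preserves exact squares.
\item If $\beta\colon K[-]\to L[-]$ is cartesian, all its naturality squares are exact. Conversely, if its naturality square at $2\to1$ is exact, then $\beta$ is cartesian.
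\end{enumerate}
\end{prop}

\begin{proof}
For $h\colon A\to B$ and $(k,b)\in K[B]$, consider the functor
\[
J\colon\prod_{i\in|k|}(h\dn b_i)\longrightarrow K[h]\dn(k,b),\qquad (a_i,x_i)_i\mapsto\big((k,a),(1,x)\big).
\]
It has a left adjoint, sending $((l,a),(\gamma,x))$ to $(a_{|\gamma|i},x_i)_i$. Hence $J$ is final.

(1) By finality of $J$, the nerve of $K[h]$ at $(k,b)$ is
\begin{equation}\label{nerve}
\int^{a\in A^{|k|}}\Big(\prod_{i\in|k|}B(ha_i,b_i)\Big)\cdot y(k,a).
\end{equation}
This is obtained from representables by finitely many successive colimits, weighted by the nerves $B(h-,b_i)$. If these lie in $\Phi A$, then \eqref{nerve} lies in $\Phi(K[A])$.

(2) For a square $S$ we have $K[S]_{(k,b)}\circ J=J\circ\prod_iS_{b_i}$. A finite product of final functors is final. Moreover, if $J$ and $GJ$ are final then so is $G$. So $K[S]$ is exact whenever $S$ is.

(3) By \eqref{yoneda}, we have $(\beta_h)_{(k,b)}\circ J\cong J\circ\rho$, where
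\[
\rho\colon\prod_{i\in|k|}(h\dn b_i)\longrightarrow\prod_{j\in|\beta k|}(h\dn b_{\beta^kj})
\]
is reindexing along $\beta^k$. If $\beta^k$ is bijective then $\rho$ is an isomorphism, and so $(\beta_h)_{(k,b)}$ is final. If $h$ is $2\to1$, then $\rho$ is the function $2^{|k|}\to2^{|\beta k|}$ induced by $\beta^k$. Exactness of $\beta_h$ makes this bijective, on passing to connected components. Then $\beta^k$ is bijective.
\end{proof}

\subsection{Consequences of Distributing over Coproducts and Copowers}

From here to the end of Section \ref{classification}, $T$ is a pseudomonad of rank $\kappa$ which satisfies condition (b) of Theorem \ref{main}. Applying Proposition \ref{criterion} with $\mu$ sufficiently large, we have:
\begin{enumerate}
\item[(H1)] $T$ preserves $\Fam_\mu$-admissible functors for each $\mu$, and so preserves left multiadjoints;
\item[(H2)] if all nerves of $f$ are copowers of representables, then so are all nerves of $Tf$;
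\item[(H3)] $T$ preserves those exact squares $(p,q;f,g)$ in which $f$ and $q$ are left multiadjoints.
\end{enumerate}
In particular, $T$ sends the inclusion of a coproduct summand to a fully faithful functor.

To lighten the notation we write $ft$ for $(Tf)(t)$, similarly for morphisms, and $\alpha_t$ for $(T\alpha)_t$. We say that $(v,\varepsilon\colon fv\to t)$ is \emph{generic for $(f,t)$} if it is a generic object of $Tf\dn t$.

The next lemma is the only place where the rank is used.

\begin{lem}\label{sections}
Let $\sigma\colon B\to B+E$ be the inclusion, and let $p\colon B+E\to B$ be a left multiadjoint with $p\sigma=1$. Then $(\sigma t,1)$ is generic for $(p,t)$, for every $t\in TB$.
\end{lem}

\begin{proof}
By (H1) there is a morphism $\eta\colon(\sigma t,1)\to(v,\varepsilon)$ in $Tp\dn t$ with $(v,\varepsilon)$ generic. We show that $\eta$ is invertible.

For a set $I$, put $E_I=B+I\times E$. Let $\sigma_I\colon B\to E_I$ be the inclusion, and let $p_I\colon E_I\to B$ be the left multiadjoint which acts as $p$ on each copy of $B+E$. Take $I$ of cardinality $\kappa$, and let $(w,\delta)$ be generic in the component of $(\sigma_It,1)$ in $Tp_I\dn t$.

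The category $E_I$ is the $\kappa$-filtered union of the $E_{I'}$ with $I'\subseteq I$ of cardinality less than $\kappa$. So we may assume that $w=jw'$, where $j\colon E_{I'}\to E_I$ is one of these inclusions. Choose $i\in I\setminus I'$, and let $\iota\colon B+E\to E_I$ be the inclusion of the $i$th copy. The morphism $\iota\eta$ shows that $(\iota v,\varepsilon)$ is in the component of $(w,\delta)$. Hence there is a morphism $z\colon\iota v\to jw'$ with $\delta\circ p_Iz=\varepsilon$.

The square $(\sigma,\sigma_{I'};\iota,j)$ is an intersection of coproduct summands, and so is exact. By (H3) and (E1), $z=jx'\circ\iota x$ for some $s\in TB$, $x\colon v\to\sigma s$ and $x'\colon\sigma_{I'}s\to w'$. Put $h=\delta\circ p_Ijx'\colon s\to t$. Then $\varepsilon=h\circ px$, so that $\rho=\sigma h\circ x$ is a morphism $(v,\varepsilon)\to(\sigma t,1)$.

We have $\eta\rho=1$ since $(v,\varepsilon)$ is generic. Since $T\sigma$ is full, $\rho\eta=\sigma r$ for some $r\colon t\to t$, and $r=p(\rho\eta)=1$. So $\eta$ is invertible.
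\end{proof}

We now bring in the copowers. The isomorphisms in the hypothesis below are not required to be natural in $b$.

\begin{lem}\label{copowers}
Let $X$ be a set with an element $x_0$. Let $g_x\colon B\to C$, for $x\in X$, be functors such that $g_xb\cong g_{x_0}b$ for all $x$ and $b$. Write $g\colon X\times B\to C$ for the induced functor and $\pi\colon X\times B\to B$ for the projection. If $(v,\varepsilon)$ is generic for $(\pi,t)$, then $gv\cong g_{x_0}t$. In particular, $g_xt\cong g_{x_0}t$ for all $x\in X$ and $t\in TB$.
\end{lem}

\begin{proof}
Let $G$ be the category which contains disjoint full copies of $C$ and $B$, with inclusions $f\colon C\to G$ and $j\colon B\to G$, and in which
\[
G(c,b)=\sum_{x\in X}C(c,g_xb),\qquad G(b,c)=\emptyset.
\]
The nerve of $f$ at $c$ is $y(c)$, and its nerve at $b$ is $\sum_xy(g_xb)\cong X\cdot y(g_{x_0}b)$. So all nerves of $f$ are copowers of representables. The evident square $(g,\pi;f,j)$ is exact, by the definition of $G(c,b)$.

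By (H3) and (E2), the nerve of $Tf$ at $jt$ is $\sum y(gv)$, summed over the isomorphism classes of $(v,\varepsilon)$ generic for $(\pi,t)$. By (H2) this presheaf is a copower of a representable. Its connected components are thus all isomorphic, and so all the objects $gv$ are isomorphic. By Lemma \ref{sections}, applied to the $x$th inclusion $B\to X\times B$, each $g_xt$ occurs among them.
\end{proof}

It follows that $T$ has no operations which depend essentially on morphisms.

\begin{lem}\label{discrete}
Every $t\in TB$ is a retract of $dv$, for some set $D$, functor $d\colon D\to B$ and object $v\in TD$.
\end{lem}

\begin{proof}
Let $C$ be the pushout of two copies of $B$ along the set of objects of $B$, with coprojections $g_1$ and $g_2$. As for a free product of monoids, the morphisms of $C$ are the composable strings of non-identity morphisms of $B$, coloured alternately $1$ and $2$. There is an empty string at each object.

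Let $D$ be the set of strings which neither begin with a morphism of colour $1$ nor end with one of colour $2$. Taking domains and codomains gives $d,d'\colon D\to B$, and there is a tautological $\alpha\colon g_1d\Rightarrow g_2d'$. Every morphism of $C$ can be written uniquely as $g_2x'\circ w\circ g_1x$, with $w\in D$ and with $x,x'$ possibly identity morphisms of $B$. Therefore $g_1$ is a left multiadjoint and the square $(d,d';g_1,g_2)$ is exact.

Since $g_1$ and $g_2$ agree on objects, Lemma \ref{copowers} provides an isomorphism $g_1t\to g_2t$. By (H3) and (E1) it has the form $g_2x'\circ\alpha_v\circ g_1x$, for some $v\in TD$ and $x\colon t\to dv$. Apply $T$ of the codiagonal $C\to B$. We obtain an automorphism of $t$ which factors through $x$, and so $x$ is a split monomorphism.
\end{proof}

\subsection{The Restriction to Sets}

Put $K=T1$. In this subsection we construct the arity of an object of $K$, and compute $TX$ for a set $X$.

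\begin{lem}\label{faithful}
Let $f\colon X\to Y$ be a function. Every pair $(s,\theta\colon fs\to t)$ with $\theta$ invertible is generic for $(f,t)$. Consequently $Tf$ is faithful and reflects isomorphisms.
\end{lem}

\begin{proof}
We may assume that $t=fs$ and $\theta=1$. Consider the pullback square $(p_1,p_2;f,f)$. The diagonal $\Delta\colon X\to X\times_YX$ is a section of $p_2$ and the inclusion of a summand. By Lemma \ref{sections}, $(\Delta s,1)$ is generic for $(p_2,s)$. By (H3) and (E2), its image $(s,1)$ is generic for $(f,fs)$.

Any $h\colon s'\to s$ is a morphism $(s',fh)\to(s,1)$ into a generic object, and so is determined by $fh$. If $fh$ is invertible, then $(s',fh)$ is generic too, and so $h$ is invertible.
\end{proof}

For $k\in K$ and a set $X$, let $T_kX$ be the set of isomorphism classes $[s,\theta]$ of pairs in which $s\in TX$ and $\theta\colon{!s}\to k$ is invertible. This defines a functor $T_k\colon\Set\to\Set$.

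\begin{lem}\label{arity}
The functor $T_k$ is represented by a finite set.
\end{lem}

\begin{proof}
Write $F=T_k$. By Lemma \ref{faithful}, $FX$ injects into the set of components of $T{!}\dn k$. By (H1), therefore, $F2$ is finite, and $FX$ has cardinality at most that of $X$ when $X$ is infinite.

\textsc{The functor $F$ preserves finite limits.} Clearly $F1=1$. Let $f\colon X\to Y$ be a function and $[t,\theta]\in FY$. The assignment $(s,\varepsilon)\mapsto[s,\theta\circ{!\varepsilon}]$ maps the isomorphism classes of pairs $(s,\varepsilon\colon fs\cong t)$ onto the fibre of $Ff$ over $[t,\theta]$. It is injective because $TY\to K$ is faithful. By Lemma \ref{faithful}, these pairs are exactly the generic objects for $(f,t)$ whose morphism $\varepsilon$ is invertible.

Now let $(p,q;f,g)$ be a pullback square of sets. By (H3) and (E2), the assignment $(v,\varepsilon)\mapsto(pv,g\varepsilon)$ is a bijection from the classes of generic objects for $(q,t)$ to those for $(f,gt)$. By Lemma \ref{faithful}, $\varepsilon$ is invertible exactly when $g\varepsilon$ is. So $Fp$ maps each fibre of $Fq$ bijectively onto the corresponding fibre of $Ff$. Thus $F$ preserves pullbacks.

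\textsc{Every element has a finite support.} Call $U\subseteq X$ a \emph{support} of $w\in FX$ if $w$ is in the image of $FU$. Since $F$ preserves finite limits, supports are closed under finite intersections. For the same reason, $Ff(w)=Fg(w)$ if and only if the equalizer of $f$ and $g$ is a support of $w$.

Suppose that the least cardinality $\nu$ of a support of $w$ is infinite. We may then assume that $X=\nu$. We use the diagonal argument familiar from the theory of ultrapowers (compare \cite{blass}). Since $F\nu$ has at most $\nu$ elements, there are functions $f_\xi\colon\nu\to\nu$, for $\xi<\nu$, such that every $Fg(w)$ with $g\colon\nu\to\nu$ equals some $Ff_\xi(w)$. Choose $g$ with $g(\zeta)\notin\{f_\xi(\zeta):\xi\leq\zeta\}$ for all $\zeta<\nu$. The equalizer of $g$ and $f_\xi$ is contained in $\xi$, and so is too small to be a support. Thus $Fg(w)\neq Ff_\xi(w)$ for all $\xi$, a contradiction. Hence every element has a least support, which is finite.

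\textsc{There is a universal element.} If $w\in Fn$ has least support $n$, then distinct functions $n\to2$ send $w$ to distinct elements of $F2$. As $F2$ is finite, the sizes of least supports are bounded. Choose such a $w\in Fn$ with $n$ as large as possible.

Given $w'\in FY$, let $U\subseteq n\times Y$ be the least support of $(w,w')\in F(n\times Y)$. The image of $U$ in $n$ supports $w$, and so is all of $n$. By maximality, $U$ is the graph of a function $\varphi\colon n\to Y$, and hence $w'=F\varphi(w)$. This $\varphi$ is unique, because $w$ has no proper support.
\end{proof}

For each $k$, choose a representing set $|k|$ and a universal element $[t_k,\theta_k]$, where $t_k\in T|k|$. We use $\theta_k$ to identify $!t_k$ with $k$. The next lemma says that morphisms of operations cannot merge or create inputs.

\begin{lem}\label{invertible}
Let $X$ be a set. If $(e,\varepsilon)$ is generic for $({!}\colon X\to1,\;k)$, then $\varepsilon$ is invertible.
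\end{lem}

\begin{proof}
Write $n=|k|$, and suppose first that $X$ is nonempty. Let $\pi\colon X\times n\to n$ be the projection. By (H3) and (E2), applied to the pullback square defining $X\times n$, it suffices to show that $\varepsilon$ is invertible whenever $(v,\varepsilon)$ is generic for $(\pi,t_k)$.

Lemma \ref{copowers}, with every $g_x$ the identity of $n$, gives some isomorphism $h\colon\pi v\to t_k$. Then $[v,{!h}]\in T_k(X\times n)$. By universality there are a function $\varphi\colon n\to X\times n$ and an isomorphism $r\colon v\to\varphi t_k$ with $!r={!h}$. In $T_kn$ we have
\[
[\pi\varphi t_k,1]=[\pi v,{!h}]=[t_k,1],
\]
so that $\pi\varphi=1$. Since $Tn\to K$ is faithful, $\pi r=h$. It follows that $\varphi(\varepsilon h^{-1})\circ r$ is a morphism $(v,\varepsilon)\to(\varphi t_k,1)$ in $T\pi\dn t_k$, whose image under $T\pi$ is $\varepsilon$. Its codomain is generic by Lemma \ref{faithful}. Being a morphism between generic objects, it is invertible, and hence so is $\varepsilon$.

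Now let $X=\emptyset$, and write $i\colon\emptyset\to2$. For each point $x\colon1\to2$ there is a morphism $x\varepsilon\colon(ie,\varepsilon)\to(xk,1)$ over $k$. The two generic objects $(xk,1)$ thus lie in one component, and define the same element of $T_k2$. So the two constant functions $n\to2$ are equal, and $n=\emptyset$. As $T\emptyset\to K$ is fully faithful, $\varepsilon$ lifts to a morphism $(e,\varepsilon)\to(t_k,1)$. This is a morphism between generic objects, so it is invertible, and hence so is $\varepsilon$.
\end{proof}

By Lemmas \ref{faithful}, \ref{arity} and \ref{invertible}, the pairs $(bt_l,1)$ with $b\colon|l|\to X$ form a complete and irredundant list of the generic objects for $({!}\colon X\to1,\;l)$. In other words:
\begin{itemize}
\item[$(\ast)$] For every $s\in TX$ and $\gamma\colon{!s}\to l$ in $K$, there is exactly one pair consisting of a function $b\colon|l|\to X$ and a morphism $s\to bt_l$ lying over $\gamma$.
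\end{itemize}

\subsection{Recovering the Club}

\begin{thm}\label{recover}
The sets $|k|$ extend to an arity functor on $K=T1$, and there is a pseudonatural equivalence $K[-]\simeq T$.
\end{thm}

\begin{proof}
Given $\gamma\colon k\to l$, apply $(\ast)$ with $s=t_k$. We obtain a function $|\gamma|\colon|l|\to|k|$ and a morphism $t_\gamma\colon t_k\to|\gamma|t_l$ over $\gamma$. By uniqueness these respect identities, and for $\gamma'\colon l\to l'$ we have
\[
|\gamma'\gamma|=|\gamma||\gamma'|,\qquad t_{\gamma'\gamma}=|\gamma|t_{\gamma'}\circ t_\gamma.
\]
So $|{-}|$ is an arity functor. Define $\Theta_A\colon K[A]\to TA$ by $\Theta_A(k,a)=at_k$, and by sending $(\gamma,x)\colon(k,a)\to(l,b)$ to
\[
at_k\xrightarrow{\;at_\gamma\;}a|\gamma|t_l\xrightarrow{\;x_{t_l}\;}bt_l.
\]
This is a functor, by the equations above and the naturality of $Tx$. It commutes with the projections to $K$, and the constraints of $T$ make it pseudonatural in $A$. It remains to show that each $\Theta_A$ is an equivalence.

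\textsc{The case of a set.} If $X$ is a set, then $\Theta_X$ is essentially surjective by Lemma \ref{arity}. By $(\ast)$, there is a morphism $at_k\to bt_l$ over $\gamma$ exactly when $b=a|\gamma|$, and there is then only one. So $\Theta_X$ is fully faithful.

\textsc{Each $\Theta_A$ is fully faithful.} Given $(k,a)$ and $(l,b)$ in $K[A]$, form the comma square $(p,q;a,b)$. Its vertex $D$ is a set, since $|k|$ and $|l|$ are. Both $K[-]$ and $T$ send this square to an exact square, by Proposition \ref{clubexact} and (H3). Hence the horizontal maps in the commutative diagram
\[
\xymatrix@C=1.5em{
\int^{v\in K[D]}\hom\big((k,1),pv\big)\times\hom\big(qv,(l,1)\big)\ar[r]\ar[d] & K[A]\big((k,a),(l,b)\big)\ar[d]^{\Theta_A}\\
\int^{v\in TD}\hom(t_k,pv)\times\hom(qv,t_l)\ar[r] & TA(at_k,bt_l)}
\]
are bijections. So is the left-hand map, since $\Theta$ is an equivalence at $D$, $|k|$ and $|l|$. Therefore the right-hand map is a bijection.

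\textsc{Each $\Theta_A$ is essentially surjective.} Let $t\in TA$. By Lemma \ref{discrete} and the case of a set, $t$ is a retract of some $\Theta_A(k,a)$. Since $\Theta_A$ is fully faithful, $t$ splits $\Theta_Ae$ for an idempotent $e=(\gamma,x)$ on $(k,a)$.

We first arrange that $\gamma$ is an identity. The object $l={!t}$ splits $\gamma$, say $\gamma=ir$ with $r\colon k\to l$ and $ri=1$. Put $b=a|r|$. Then $e=\iota\rho$, where
\[
\rho=(r,1)\colon(k,a)\to(l,b),\qquad\iota=(i,x)\colon(l,b)\to(k,a).
\]
The morphism $e'=\rho e\iota$ is an idempotent on $(l,b)$, and $t$ also splits $\Theta_Ae'$. As $e'$ lies over $r\gamma i=1$, it has the form $(1,\psi)$ for idempotents $\psi_j$ on $b_j$, where $j\in|l|$. It suffices to show that each $\psi_j$ splits in $A$. For then $e'$ splits in $K[A]$, and $t$ is isomorphic to the image of the splitting.

We use an Eilenberg swindle. Let $Y_j$ be the presheaf on $A$ which splits $y(\psi_j)$, and put
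\[
Z=\sum_{a\in A}\mathbb{N}\cdot y(a).
\]
Let $C$ be the full subcategory of $[A^{\op},\Set]$ on $Z$, the $y(a)+Z$ and the $Y_j+Z$. Define $g_1\colon A\to C$ by $g_1a=y(a)+Z$, and let $g_2\colon A\to C$ be constant at $Z$. Then $g_1a\cong g_2a$ for every $a$, and so $g_1t\cong g_2t$ by Lemma \ref{copowers}.

Now $g_1t$ and $g_2t$ split the idempotents $\Theta_C(1,g_1\psi)$ and $\Theta_C(1,g_2\psi)$. Hence
\[
g_1t\cong\Theta_C\big(l,(Y_j+Z)_j\big),\qquad g_2t\cong\Theta_C\big(l,(Z)_j\big).
\]
As $\Theta_C$ is fully faithful, $(l,(Y_j+Z)_j)$ and $(l,(Z)_j)$ are isomorphic in $K[C]$. An isomorphism in $K[C]$ consists of an isomorphism in $K$, which induces a bijection of arities, together with a family of isomorphisms in $C$. So $Y_j+Z\cong Z$ for each $j$. Being a retract of a representable, $Y_j$ is connected. It is therefore isomorphic to a component of $Z$, and so is representable. This says that $\psi_j$ splits in $A$.
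\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Consequences and Examples\label{consequences}}

\subsection{The Lifted Structure}

The theorem shows that the only way to lift a structure to all cocompletions is the way that Day found.

\begin{cor}
Suppose that $T$ has a rank and satisfies condition (b) of Theorem \ref{main}. Then $T$ preserves filtered bicolimits and essentially surjective functors. Let $A$ be a pseudo $T$-algebra, and write $k_A\colon A^{|k|}\to A$ for the operation induced by $k\in T1$. For every $\Phi$, the lifted structure on $\Phi A$ is given by
\[
k_{\Phi A}\big((X_i)_i\big)\cong\int^{a\in A^{|k|}}\Big(\prod_{i\in|k|}X_i(a_i)\Big)\times A\big(-,k_A(a)\big).
\]
\end{cor}

\begin{proof}
The first assertion is clear for $K[-]$, since the arities are finite sets. If $x\colon TA\to A$ is the algebra structure, then the lifted structure is $\Phi x\circ\lambda_A$, where $\lambda_A=R_{Ty_A}$ \cite[Proposition 45]{walker}. Now apply $x_!$ to \eqref{nerve}, taking $h=y_A$.
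\end{proof}

\subsection{A Characterization of Operads}

The free \emph{completion} under a set $\Phi$ of weights is $\Phi^\dagger A=(\Phi(A^{\op}))^{\op}$.

Call a club \emph{operadic} if every function $|\gamma|$ is a bijection. Such a club is the same as a symmetric operad in $\Cat$ whose axioms hold up to coherent isomorphism. Its category of $n$-ary operations consists of the objects $k$ equipped with a bijection $|k|\cong n$. See \cite{weberoperads} for the relation between strict operads and clubs.

\begin{cor}\label{operads}
A pseudomonad $T$ on $\Cat$ with a rank distributes over every free cocompletion and every free completion if and only if it is an operadic club.
\end{cor}

\begin{proof}
Put $T^\dagger A=(T(A^{\op}))^{\op}$. This is again a pseudomonad with a rank, and $T$ distributes over $\Phi^\dagger$ exactly when $T^\dagger$ distributes over $\Phi$. By Theorem \ref{main}, the stated condition holds if and only if both $T$ and $T^\dagger$ are clubs.

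Suppose that they are, and let $T\simeq K[-]$. For any club, the projection $T2\to T1$ is equivalent to a discrete opfibration. Applying this to $T^\dagger$ shows that $K[2]\to K$ is equivalent to a discrete fibration. So for each $\gamma\colon k\to l$ and $b\colon|l|\to2$ there is exactly one $a\colon|k|\to2$ with $a|\gamma|=b$. Hence $|\gamma|$ is a bijection.

Conversely, let $T\simeq K[-]$ be an operadic club. Then $T^\dagger\simeq K^{\op}[-]$, where $K^{\op}$ has the arity functor $\gamma\mapsto|\gamma|^{-1}$. The functions $\beta^k$ associated to the unit and multiplication are unchanged, so that $T^\dagger$ is a club.
\end{proof}

\subsection{Examples}

The first example shows that distributing over presheaves alone is a strictly weaker condition.

\begin{example}\label{lex}
Let $T$ be the free completion under finite limits. The presheaf construction lifts to its algebras \cite{fghw}. For a club, every object of $TA$ is isomorphic to one coming from a discrete category. But if $A$ is the free parallel pair, then the formal equalizer in $TA$ is not a formal product. So $T$ is not a club, and does not distribute over every free cocompletion.
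\end{example}

The second shows that Theorem \ref{main} is false without a rank.

\begin{example}\label{norank}
Let $DA$ be the poset of sieves in $A$, that is, of sets $U$ of objects such that $a\in U$ whenever there is a morphism from $a$ to an object of $U$. For $h\colon A\to B$, let $Dh$ send $U$ to the sieve generated by $hU$. It is left adjoint to $h^{-1}$.

Put $TA=A+DA$, and let $u_A$ be the first inclusion. Define
\[
m_A\colon TA+D(TA)\longrightarrow TA
\]
to be the identity on the first summand, and $U\mapsto U\cap A\in DA$ on the second. These maps are 2-natural, and the unit laws are immediate. Both sides of the associative law act as $m_A$ on the summand $T^2A$ of $T^3A$, and as $U\mapsto U\cap A$ on the summand $D(T^2A)$. So $T$ is a 2-monad.

We check the conditions of Proposition \ref{criterion} for an arbitrary $\Phi$. Condition (1) holds because the nerves of $Dh$ are representable. If $(p,q;f,g)$ is exact, then (E1) gives $Dp\circ q^{-1}=f^{-1}\circ Dg$. This says that $D$ sends the square to an exact square, and so (2) holds. Condition (3) is clear for $u$, and for $m$ on the first summand. On the second summand it is the equation
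\[
\big((Th)^{-1}V\big)\cap A=h^{-1}(V\cap B),\qquad V\in D(TB).
\]

Thus $T$ distributes over every free cocompletion. It is not a club, since $T2\to T1$ does not reflect isomorphisms: it sends the inclusion of a singleton in $2$ to an identity.
\end{example}

\subsection{Future Work}

Theorem \ref{main} does not classify the pseudomonads which distribute over one given cocompletion. Example \ref{lex} shows that for presheaves such a classification would have to allow operations on diagrams.

Our proof also uses weighted colimits in an essential way, through the copowers of Lemma \ref{copowers}. We do not know whether a pseudomonad with a rank must be a club if it is only assumed to distribute over the cocompletions given by sets of diagram shapes.

\end{document}
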